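\documentclass[aps,prl,amsmath,amssymb,onecolumn]{revtex4}
\newcommand{\e}{\mathbf e}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bk}{\mathbf k}
\newcommand{\bp}{\mathbf p}
\newcommand{\bs}{\mathbf s}

\begin{document}
\title{Universal dipolar scattering inside a Fermi sea}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the elastic scattering of identical dipolar fermions in a deeply degenerate gas beyond the Born approximation. The effective cross section that sets the speed of evaporative cooling is $\sigma_0[1-0.0992\,k_FD+\frac{16}{45}(k_FD)^2\ln(1/k_FD)]$, where $\sigma_0$ is the threshold value, $D$ the dipolar length, and $k_F$ the Fermi wave number. We obtain the corresponding expansions for the three rates at which a momentum anisotropy relaxes. All coefficients are derived analytically and are independent of the short-range physics, which first enters at order $(k_FD)^2$. Rescattering, screening, and the deformation of the Fermi surface nearly cancel in the cross section, but not in the relaxation perpendicular to the dipoles.
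\end{abstract}
\maketitle

Evaporation can cool a gas only as fast as elastic collisions redistribute its energy. For fermions in a single spin state, short-range forces supply almost no such collisions at low temperature. The dipole-dipole interaction (DDI), $d^2(1-3\cos^2\theta)/R^3$, does supply them. At threshold it gives the cross section $\sigma_0=32\pi D^2/15$, with $D=md^2/2\hbar^2$~\cite{Bohn09}.

Aikawa \emph{et al.}~\cite{Aikawa14} used these collisions to cool $^{167}$Er to $0.2$ times the Fermi temperature $T_F$, and they confirmed $\sigma_0$ in the non-degenerate regime. A subsequent experiment reached $0.11\,T_F$ and resolved the dependence of thermalization on the dipole orientation~\cite{Aikawa14b}. Polar molecules have now entered the same regime~\cite{Lin26,Biswas26}. Theory has provided the anisotropic thermalization rates of the classical gas~\cite{BohnJin,WangBohn}, simulations of evaporation~\cite{Wang24}, and low-temperature scaling laws~\cite{Xu26}. These works take the scattering from the two-body problem and account for degeneracy, where it matters, through Pauli factors.

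A Fermi sea, however, changes the collision itself. It blocks intermediate states and screens the DDI, and its surface is deformed~\cite{Miyakawa,Chan}. Each effect modifies the rates at relative order $\lambda=k_FD$, which is about $0.15$ in Ref.~\cite{Aikawa14}. Earlier work has treated the second-order phase shifts in vacuum~\cite{WangGreene}, the second-order amplitude of Cooper pairs~\cite{Baranov}, and the second-order self-energy~\cite{Krieg}, which describes damping at the Born level. Corrections to the rates have been calculated for contact interactions~\cite{Taillat}. To our knowledge, they are not known for the three-dimensional dipolar gas.

In this Letter, we extend the universal law of dipolar scattering into the degenerate gas, up to the order at which universality ends. We obtain the terms in $\lambda$ and $\lambda^2\ln\lambda$ for the effective cross section and for the relaxation of momentum anisotropies. The general strategy follows the contact case~\cite{Taillat}. The new difficulty is that the dipolar vertices depend on the loop momentum, and we overcome it with coordinates in which all their harmonics are elementary.

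We consider a homogeneous gas in its normal state, with dipoles along $\e$ and $|\lambda|\ll1$. The range and the $p$-wave scattering volumes of the short-range interaction are assumed to be at most of order $|D|$ and $|D|^3$, which excludes resonances. We work within Landau's kinetic theory~\cite{Baym}, at leading order in $T/T_F$. For a distribution $f$ that depends only on the quasiparticle energy $\epsilon$, the collision integral averaged over an energy shell near the Fermi level reads
\begin{equation}
\dot f_1=\frac{m\sigma_{\rm eff}}{\pi^2\hbar^3}\int d\epsilon_2\,d\epsilon_3\,
\big[f_3f_4(1-f_1)(1-f_2)-f_1f_2(1-f_3)(1-f_4)\big],
\label{kin}
\end{equation}
with $\epsilon_4=\epsilon_1+\epsilon_2-\epsilon_3$. This is the low-temperature form of the standard equation for evaporative cooling~\cite{Holland}, and it defines $\sigma_{\rm eff}$. Our first result is
\begin{align}
\sigma_{\rm eff}&=\sigma_0\Big[1+C\lambda+\frac{16}{45}\lambda^2\ln\frac1{|\lambda|}+O(\lambda^2)\Big],\label{main}\\
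C&=\frac4{7\pi}\Big[\frac{13}6+\frac{\pi^2}8+4G-K-\frac74\zeta(3)\Big]=-0.0992,\label{C}
\end{align}
where $G=0.915966$ is Catalan's constant and
\begin{equation}
K=-\int_0^{\pi/2}\frac{\theta}{\sin\theta}\ln\frac{\cos^2\theta}{4}\,d\theta=5.50619.
\end{equation}

Our second result concerns the homogeneous counterpart of cross-dimensional thermalization. Let the Fermi surface be given a small quadrupolar strain with azimuthal number $M$ about $\e$. The corresponding moment of the momentum distribution initially decays at the rate
\begin{equation}
\gamma_M=r_M\frac{m\sigma_0(k_BT)^2}{\hbar^3}\Big[1+c_M\lambda+\frac{16}{35}\lambda^2\ln\frac1{|\lambda|}+O(\lambda^2)\Big].
\label{gam}
\end{equation}
For $|M|=0,1,2$, the Born coefficients are $r_M=\frac8{21},\frac89,\frac{16}{63}$, and the corrections are $c_M=0.0332,\ 0.0697,\ 0.4097$. Their exact form is given in Eq.~(\ref{cM}).

We begin the derivation with the kinematics, setting $\hbar=m=k_B=k_F=1$. Any collision $12\to34$ on the Fermi sphere can be written as
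\begin{equation}
\bp_{1,2}=\pm(a\bu+b\bv)+c\bw,\qquad \bp_{3,4}=\pm(-a\bu+b\bv)+c\bw,
\label{frame}
\end{equation}
with an orthonormal frame $(\bu,\bv,\bw)$ and $a^2+b^2+c^2=1$. The phase-space element $\delta^3(\bp_1+\bp_2-\bp_3-\bp_4)\prod_i d\Omega_i$ is proportional to $dc\,d\Omega_{\bw}\,d\varphi_1d\varphi_3$, where $\varphi_i$ are azimuths about $\bw$. Hence the frame is uniformly distributed, and $(a,b,c)$ is independently uniform on the unit sphere. We denote this average by $\langle\cdot\rangle$.

The Fourier transform of the DDI is $gQ(\mathbf q)$, with $g=8\pi\lambda$ and $Q(\mathbf q)=(\e\cdot\hat{\mathbf q})^2-\frac13$. The antisymmetrized Born amplitude is therefore $g\delta$, where
\[
\delta=\mu_u-\mu_v,\qquad \mu_u=(\e\cdot\bu)^2,\qquad \mu_v=(\e\cdot\bv)^2,\qquad \mu=(\e\cdot\bw)^2 .
\]
We may write $\delta=(1-\mu)\cos2\phi$ and $\mu_u\mu_v=\frac14(1-\mu)^2\sin^22\phi$, with $\sqrt\mu$ and $\phi$ uniform. This gives $\langle\delta^2\rangle=\frac4{15}$ and $\langle\delta^2\mu\rangle=\frac17\langle\delta^2\rangle$.

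Let $\Gamma$ be the full quasiparticle amplitude and $v_i$ the quasiparticle velocities. The golden rule gives
\[
\dot f_1=\pi\int \frac{d^3p_2\,d^3p_3}{(2\pi)^{6}}\,\Gamma^2\,\delta(\epsilon_1+\epsilon_2-\epsilon_3-\epsilon_4)\,[\cdots],
\]
with the bracket of Eq.~(\ref{kin}). Since $\int d\Omega_2d\Omega_3\,\delta(p_4-1)=8\pi^2$, we obtain $\sigma_{\rm eff}=\langle\Gamma^2/v_1v_2v_3v_4\rangle/(8\pi\langle1/v\rangle)$. The Born amplitude reproduces $\sigma_0$.

For the relaxation rates, take a displacement $Y=\hat\bp\cdot\mathsf S\cdot\hat\bp$ of the Fermi surface, with $\mathsf S$ symmetric and traceless and ${\rm Tr}\,\mathsf S^2=1$. Then $\langle Y^2\rangle=\frac2{15}$ and $\Delta Y=Y_1+Y_2-Y_3-Y_4=8ab\,\mathsf S_{uv}$. At the Born level, the energy-integrated collision operator is a frame average, with weight $\delta^2$, of the reflections that relate the four momenta in Eq.~(\ref{frame}). Reflections preserve the degree of a spherical harmonic, and the weight is symmetric about $\e$. The harmonics $Y_{2M}$ are thus eigenfunctions of this symmetric operator. Consequently, changes of order $\lambda$ in the shape of the strain or of the observable do not affect the rate at first order. The Landau interaction enters only through its diagonal element $F_M$. Using $\int d\epsilon_1d\epsilon_2d\epsilon_3\,f_1f_2(1-f_3)(1-f_4)=2\pi^2T^3/3$, we find
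\begin{equation}
\gamma_M=\frac{\sigma_0T^2}{6}\,(1+F_M)\,
\frac{\langle\Gamma^2(\Delta Y)^2/v_1v_2v_3v_4\rangle}{g^2\langle\delta^2\rangle\,\langle Y^2/v\rangle}.
\label{ray}
\end{equation}
For $|M|=0,1,2$, averaging $\mathsf S_{uv}^2$ over rotations about $\e$ gives $\frac32\mu_u\mu_v$, $\frac14(1-\mu)-\mu_u\mu_v$, and $\frac14(\mu+\mu_u\mu_v)$. It follows that
\begin{equation}
\langle\delta^2\mathsf S_{uv}^2\rangle=\frac2{105},\ \frac2{45},\ \frac4{315},\qquad
\mu_M\equiv\frac{\langle\mu\,\delta^2\mathsf S_{uv}^2\rangle}{\langle\delta^2\mathsf S_{uv}^2\rangle}=\frac1{11},\ \frac9{77},\ \frac3{11}.
\end{equation}
The first set yields the $r_M$ quoted above. To find the leading corrections, we need only the average $\overline\Gamma$ of the amplitude over $(a,b,c)$ at fixed frame. The weight is $\rho_0=1$ for $\sigma_{\rm eff}$ and $\rho_2=15a^2b^2$ for $\gamma_M$.

The mean field provides the first correction. We take two results from Ref.~\cite{Chan}, whose coupling constant is $2\lambda/3\pi^2$ in our notation. The self-energy near the Fermi surface is $\Sigma=-\frac\lambda\pi Q(\bp)[\frac23+(p-1)]$. The diagonal Landau elements are $F_M=\frac{4\lambda}{21\pi}\kappa_M$, with $\kappa_M=1,\frac12,-1$.

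Let $\mathsf Q=\e\e-\frac13$. The substitution $\bp\to(1+\frac{2\lambda}{3\pi}\mathsf Q)\bp$ preserves volume to first order and makes the Fermi surface spherical, with velocity $v=1+\frac\lambda{3\pi}Q(\bp)$. It also shifts $\mu_u$ by $\frac{4\lambda}{3\pi}\mu_u(1-\mu_u)$, and likewise $\mu_v$. The Born amplitude becomes
\begin{equation}
g\delta\Big(1+\frac\lambda\pi\,\frac43\mu\Big).
\label{fs}
\end{equation}
The velocities drop out of $\sigma_{\rm eff}$ at this order, because each $\bp_i$ is isotropic for any fixed frame. With the weight $\rho_2$, we have $\overline{a^2}=\overline{b^2}=\frac37$ and $\overline{c^2}=\frac17$, so that $\overline{Q(\bp_i)}=-\frac27(\mu-\frac13)$. Moreover, $\langle QY^2\rangle/\langle Y^2\rangle=\frac4{21}\kappa_M$. The velocities and the Landau interaction together change Eq.~(\ref{ray}) by the fraction
\begin{equation}
\frac\lambda\pi\Big[\frac8{21}\Big(\mu_M-\frac13\Big)+\frac{16}{63}\kappa_M\Big].
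\label{vel}
\end{equation}

The remaining corrections of order $\lambda$ come from the second-order amplitude. It consists of a particle-particle loop, a particle-hole loop, and minus the image of the latter under $(a,\bu)\leftrightarrow(b,\bv)$. With $n_{\bp}$ the occupation of the Fermi sea and $a,c>0$,
\begin{align}
\Gamma_{pp}&=\frac{g^2}2\int\frac{d^3s}{(2\pi)^3}\,\frac{1-n_{\bs+c\bw}-n_{\bs-c\bw}}{1-c^2-s^2}
\prod_{\bk=b\bv\pm a\bu}\big[Q(\bs-\bk)-Q(\bs+\bk)\big],\label{pp}\\
\Gamma_{ph}&=-g^2\int\frac{d^3s}{(2\pi)^3}\,\frac{n_{\bs-a\bu}-n_{\bs+a\bu}}{2a\,\bs\cdot\bu}
\prod_{\bk=c\bw\pm b\bv}\big[Q(\bs-\bk)-Q(\bu)\big].\label{ph}
\end{align}
Thermal energies matter in these expressions only where $a$, $b$, or $c$ is of order $T/T_F$, which is a negligible part of the phase space.

In both loops, the two vectors $\bk$ lie on the ring where two displaced Fermi spheres intersect. Its axis $z$ and radius $r$ are $\bw$ and $\sqrt{1-c^2}$ in Eq.~(\ref{pp}), and $\bu$ and $\sqrt{1-a^2}$ in Eq.~(\ref{ph}). We adopt toroidal coordinates $(y,\vartheta,\chi)$ about this ring, with $\chi$ the azimuth of $\bs$ and
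\begin{equation}
s^2-r^2=r^2y\cos\vartheta,\qquad 2s_z=ry\sin\vartheta .
\end{equation}
We abbreviate
\[
\xi=\cos\vartheta,\qquad \alpha=\tfrac12(1-\xi),\qquad \beta=\tfrac12(1+\xi),\qquad t^2=\frac{1-\alpha y}{1+\beta y}.
\]
The half space $s_z>0$ corresponds to $0<\vartheta<\pi$ and $0<y<1/\alpha$. The volume element is $\frac14r^3y\,dy\,d\vartheta\,d\chi$, and the Fermi spheres become $|\xi|=c$ or $|\xi|=a$. Let $\Pi$ denote the product over $\bk$ in either loop, averaged over $\chi$ and the sign of $s_z$. Then
\begin{equation}
\Gamma_{pp}=-\frac{g^2r}{16\pi^2}\int_{|\xi|>c}\frac{d\vartheta}{|\xi|}\int dy\,\Pi,\qquad
\Gamma_{ph}=-\frac{g^2r^2}{16\pi^2a}\int_{|\xi|<a}\frac{d\alpha}{\alpha\beta}\int dy\,\Pi .
\label{loops}
\end{equation}

The vertices are equally simple. The distance from the axis is $s_\perp=r(1+\beta y)t$. For $\bk$ at azimuth $\varphi$, this gives $r^2/|\bs-\bk|^2=y^{-1}\sum_\ell t^{|\ell|}e^{i\ell(\chi-\varphi)}$. For a unit vector $\mathbf n$, define $N_0=n_z^2$, $N_1=n_zn_+$, $N_2=n_+^2$, and $N_{-j}=N_j^*$, where $n_+=n_x+in_y$. When $\mathbf n$ points along $\bs-\bk$, multiplication of the series gives $N_j=\sum_\ell\Lambda_{j\ell}\,e^{i\ell\chi-i(\ell-j)\varphi}$, with $\Lambda_{-j,\ell}=\Lambda_{j,-\ell}$ and
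\begin{equation}
\Lambda_{0\ell}=\alpha\beta y\,t^{|\ell|},\qquad
\Lambda_{1\ell}=\sqrt{\alpha\beta}\,y\,t^{|\ell|}\times\begin{cases}\beta,&\ell\ge1,\\-\alpha,&\ell\le0,\end{cases}\qquad
\Lambda_{2\ell}=\begin{cases}\beta^2y\,t^{\ell},&\ell\ge2,\\-t(1+\alpha\beta y),&\ell=1,\\ \alpha^2y\,t^{|\ell|},&\ell\le0.\end{cases}
\label{Lam}
\end{equation}
Up to a constant that cancels in the vertices, $Q(\mathbf n)=\sum_j\omega_jq_j^*N_j$. Here $q_0=e_z^2-\frac13$, $q_1=e_ze_+$, $q_2=e_+^2$, $q_{-j}=q_j^*$, and $\omega_0=\frac32$, $\omega_{\pm1}=1$, $\omega_{\pm2}=\frac14$. Placing the two vectors $\bk$ at azimuths $\pm\psi/2$, we arrive at
\begin{equation}
\Pi=\sum_{jj'n}\omega_j\omega_{j'}\,q_j^*q_{j'}\,h_{jj'}(n)\,e^{-in\psi},\qquad
h_{jj'}(n)=\Lambda_{j\ell}\Lambda_{j'\ell}\big|_{\ell=n+(j+j')/2},
\label{Pi}
\end{equation}
where $j-j'$ is even. In the particle-particle loop, only terms with odd $\ell-j$ are kept, and they acquire a factor of 4. In the particle-hole loop, $\Lambda_{00}$ is replaced by $\Lambda_{00}-1$.

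The weights select finitely many terms of Eq.~(\ref{Pi}). The weight $\rho_0$ selects $H_{jj'}=h_{jj'}(0)$. The weight $\rho_2$ equals $\frac{15}8r^4(1-\cos2\psi)$ in the particle-particle loop and $\frac{15}2a^2r^2(1-\cos\psi)$ in the particle-hole loop. It selects $H_{jj'}=h_{jj'}(0)-\frac12[h_{jj'}(n)+h_{jj'}(-n)]$, with $n=2$ and $n=1$, respectively. Apart from pure powers, the required $y$ integrals are
\begin{gather}
\int t^2dy=-\frac{\ln\alpha+\beta}{\beta^2},\qquad
\int yt^2dy=\frac1{\beta^3}\Big[\ln\alpha+\frac{\beta(1+\alpha)}{2\alpha}\Big],\nonumber\\
\int y^2t^{2n}dy=\frac{J_n}{\beta^{n+3}},\qquad J_0=\frac{\beta^3}{3\alpha^3},\qquad J_n(\alpha)=n\int_\alpha^1J_{n-1}(\alpha')\,d\alpha' .
\label{yint}
\end{gather}
They follow from the substitution $X=1+\beta y$, for which $\beta t^2=1/X-\alpha$.

We first evaluate the particle-particle loop. Odd $\ell-j$ and even $n$ require $|j-j'|=2$. With the $x$ axis along $\bv$, we have $q_0=\mu-\frac13$, ${\rm Re}\,q_1^2=-\delta\mu$, and ${\rm Re}\,q_2=-\delta$. The average over $\psi$ turns $\Pi$ into $-\delta[8\mu H_{1,-1}+(6\mu-2)H_{20}]$. Performing the $c$ integral first, we get
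\begin{equation}
\overline\Gamma_{pp}=g\delta\,\frac\lambda\pi\big[A_2+\mu(4A_1-3A_2)\big],\qquad A_i=\int_0^\pi W\,U_i\,d\vartheta,
\label{ppbar}
\end{equation}
where $U_1=\int H_{1,-1}\,dy$ and $U_2=-\int H_{20}\,dy$. The function $W$ is $\xi^{-1}\int_0^\xi r\,dc$ for $\rho_0$ and $\frac{15}8\xi^{-1}\int_0^\xi r^5dc$ for $\rho_2$. Define $\theta=\arcsin\xi$, $L_0=\ln\alpha$, and $L_n=-\sum_{k\ge n}\beta^{k-n}/k$ for $n\ge1$. Equations (\ref{Lam})--(\ref{yint}) give
\begin{align}
\rho_0:\quad &W=\tfrac12(\sin\vartheta+\theta/\xi),\qquad U_1=\beta/3,\qquad U_1+U_2=1-L_0+L_1,\nonumber\\
\rho_2:\quad &W=\tfrac5{128}\big(8\sin^5\vartheta+10\sin^3\vartheta+15\sin\vartheta+15\,\theta/\xi\big),\nonumber\\
&U_1=\tfrac{13}3-2L_0+8L_1-10L_2+4L_3,\qquad
U_2=-\tfrac{43}{12}+L_0-8L_1+\tfrac{25}2L_2-\tfrac{11}2L_3 .
\end{align}

To integrate the terms in $\theta/\xi$, let $\mathcal A_n=\int_0^\pi(\theta/\xi)L_n\,d\vartheta$ and $\mathcal B_n=\int_0^\pi\theta L_n\,d\vartheta$. We have $\int_0^\pi(\theta/\xi)\,d\vartheta=4G$ and $\mathcal A_0=-K$. The identities $2\beta=1+\xi$ and $\beta L_{n+1}=L_n+1/n$, together with an integration by parts of $\theta\,\partial_\vartheta(\sqrt{\alpha\beta}L_{n+1})$, yield
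\[
\mathcal A_{n+1}=2\mathcal A_n+\frac{8G}n-\mathcal B_{n+1},\qquad
\big(n+\tfrac12\big)\mathcal B_{n+1}-n\mathcal B_n=\int_0^1L_{n+1}\,d\alpha .
\]
The terms in $1/n$ are absent for $n=0$. The last integral is $-\frac{\pi^2}6,-1,-\frac34$ for $n=0,1,2$. Thus
\[
\mathcal A_1=-2K+\tfrac{\pi^2}3,\qquad
\mathcal A_2=-4K+8G+\tfrac{8\pi^2}9+\tfrac23,\qquad
\mathcal A_3=-8K+20G+\tfrac{88\pi^2}{45}+\tfrac{13}6 .
\]
The terms in $\sin\vartheta$ are polynomial moments of the $L_n$. For $\rho_0$, we find $\int\sin\vartheta\,(U_1+U_2)\,d\vartheta=4-\frac{\pi^2}3$, and therefore
\begin{equation}
A_1+A_2=\tfrac12(4+4G-K).
\label{A0}
\end{equation}
For $\rho_2$, the moments are $2\int(128\alpha^2\beta^2+40\alpha\beta+15)U_i\,d\alpha=\frac{55328}{225}-24\pi^2$ and $\frac{104\pi^2}3-\frac{299011}{900}$ for $i=1,2$. The terms in $\pi^2$ cancel against those from the $\mathcal A_n$, leaving
\begin{equation}
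A_1=\tfrac5{128}\big(260G-90K+\tfrac{62078}{225}\big)=0.72251,\qquad
A_2=\tfrac5{128}\big(135K-365G-\tfrac{173693}{450}\big)=0.89936 .
\label{A2}
\end{equation}

\begin{table}[t]
\caption{Terms of the particle-hole loop. The second column is the coefficient of $\delta\,H_{jj'}$ after the crossed loop has been subtracted. It includes the terms related by $j\leftrightarrow j'$ and $(j,j')\to(-j,-j')$. Square brackets give $\int_0^1d\alpha\,\alpha^2\beta^2\int dy\,h$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cclll}
$(j,j')$&coefficient&$h(0)$&$h(1)$&$h(-1)$\\ \hline
$(0,0)$&$\frac34(1-3\mu)$&$(1-\alpha\beta y)^2\ [\frac2{45}]$&$\alpha^2\beta^2y^2t^2\ [\frac1{900}]$&$=h(1)$\\[3pt]
$(1,1)$&$2\mu$&$\alpha\beta^3y^2t^2\ [\frac{11}{3600}]$&$\alpha\beta^3y^2t^4\ [\frac1{1800}]$&$\alpha^3\beta y^2\ [\frac1{180}]$\\[3pt]
$(1,-1)$&$2\mu$&$\alpha^3\beta y^2\ [\frac1{180}]$&$-\alpha^2\beta^2y^2t^2\ [-\frac1{900}]$&$=h(1)$\\[3pt]
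$(2,2)$&$-\frac18(1+\mu)$&$\beta^4y^2t^4\ [\frac1{450}]$&$\beta^4y^2t^6\ [\frac1{1800}]$&$t^2(1+\alpha\beta y)^2\ [\frac{67}{1800}]$\\[3pt]
$(2,-2)$&$\frac18(7\mu-1)$&$\alpha^4y^2\ [\frac1{180}]$&$-\alpha^2yt^2(1+\alpha\beta y)\ [-\frac1{225}]$&$=h(1)$\\[3pt]
$(2,0)$&$\frac12(3\mu-1)$&$-\alpha\beta yt^2(1+\alpha\beta y)\ [-\frac{19}{3600}]$&$\alpha\beta^3y^2t^4\ [\frac1{1800}]$&$\alpha^2y(\alpha\beta y-1)\ [-\frac1{90}]$
\end{tabular}
\end{ruledtabular}
\end{table}

For the particle-hole loop we put the $x$ axis along $\bw$. Both weights are symmetric in $a$ and $b$, so the crossed loop antisymmetrizes the result in $\mu_u$ and $\mu_v$. Table~\ref{tab} lists all the terms. For $\rho_2$, the $a$ integral in Eq.~(\ref{loops}) is $\int_{|\xi|}^1\frac{15}2ar^4da=80\alpha^3\beta^3$. The bracketed entries then combine into $\frac{13}{300},0,\frac1{150},-\frac1{60},\frac1{100},0$ for the six $H_{jj'}$. The two loops together contribute
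\begin{equation}
\overline\Gamma_{ph}=-g\delta\,\frac\lambda\pi\Big(\frac43-\frac{44}{15}\mu\Big).
\label{ph2}
\end{equation}

For $\rho_0$, we may replace $\mu$ by its mean value $\frac17$. The column $h(0)$, summed with its coefficients and integrated over $y$, gives $\frac47F$, where
\[
F=\frac1{4\alpha}-\frac12-\frac{(1+\alpha)\ln\alpha}{2\beta}.
\]
The $a$ integral produces the measure $[-\ln|\xi|/(\alpha\beta)-2]\,d\alpha$. With this measure, the functions $1/\alpha$, $1$, and $(1+\alpha)\beta^{-1}\ln\alpha$ integrate to $\frac{\pi^2}2+2$, $\frac{\pi^2}2-2$, and $-2-\frac72\zeta(3)$. The last value follows from
\[
\frac{1+\alpha}{\alpha\beta^2}=\frac1{\alpha\beta}+\frac2{\beta^2},\qquad
\int_0^1\frac{\ln|\xi|\ln\alpha}{\alpha\beta}\,d\alpha=\frac72\zeta(3),\qquad
\int_0^1\frac{\ln|\xi|\ln\alpha}{\beta^2}\,d\alpha=\frac{\pi^2}3 .
\]
Hence
\begin{equation}
\overline\Gamma_{ph}=-g\delta\,\frac\lambda\pi\,\frac27\Big[\frac52-\frac{\pi^2}8+\frac74\zeta(3)\Big].
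\label{ph0}
\end{equation}

We can now collect the first-order terms, doubling each relative change of the amplitude. At $\mu=\frac17$, Eqs.~(\ref{fs}), (\ref{ppbar}), (\ref{A0}), and (\ref{ph0}) give Eq.~(\ref{C}). At $\mu=\mu_M$, Eqs.~(\ref{fs}), (\ref{vel}), (\ref{ppbar}), and (\ref{ph2}) give
\begin{equation}
\pi c_M=2A_2-\frac83+2\mu_M\Big(4A_1-3A_2+\frac{64}{15}\Big)+\frac8{21}\Big(\mu_M-\frac13\Big)+\frac{16}{63}\kappa_M,
\label{cM}
\end{equation}
with $A_1$ and $A_2$ from Eq.~(\ref{A2}).

The normalization of the loops and the phase-space measure can be checked against the contact gas. With constant vertices, the integrals in Eq.~(\ref{loops}) reduce to $1-r\,{\rm artanh}\,r$, after the ultraviolet divergence is removed, and to the Lindhard function. Their averages over $c$ and $a$ give a relative correction $\frac4\pi(\frac34+\frac{\pi^2}{16}-G)k_Fa_s=0.574\,k_Fa_s$ to the mean collision rate, for a scattering length $a_s$. This agrees with Ref.~\cite{Taillat}.

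The logarithm in Eqs.~(\ref{main}) and (\ref{gam}) comes from large momenta at the next order. For $s\gg k_F$, an antisymmetrized vertex between a slow pair and a fast pair is of order $k/s$. Equation~(\ref{pp}) therefore converges, whereas the two-loop ladder diverges logarithmically. Every other term of that order contains a hole line, so at most one loop momentum can be large. Such a loop either has two large energy denominators or has the form of Eq.~(\ref{pp}), and it converges in both cases. The Cooper logarithm at small $c$ is integrable. The coefficient of $\lambda^2\ln\lambda$ is thus fixed by the two-body problem, where logarithms of this kind are familiar~\cite{Crubellier,Lu}.

For $|D|\ll R\ll1/k_F$, the odd relative wave function is $\bk\cdot\mathbf R+\eta_{\bk}(\hat{\mathbf R})+\dots$, in the potential $V=-6DQ(\mathbf R)/R^3$. The first-order part obeys $\nabla^2\eta_{\bk}=V\,\bk\cdot\mathbf R$. Separating its components of angular momentum 1 and 3 gives
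\[
\eta_{\bk}=D\Big\{(\e\cdot\bk)(\e\cdot\hat{\mathbf R})+\tfrac12\big[(\e\cdot\hat{\mathbf R})^2-1\big]\,\bk\cdot\hat{\mathbf R}\Big\}.
\]
The third Born term from this region is
\begin{equation}
2\int d^3R\;\eta_{\bk'}V\eta_{\bk}=\frac{64\pi}{105}D^3\ln\frac1{|\lambda|}\,\big[\bk\cdot\bk'-7(\e\cdot\bk)(\e\cdot\bk')\big].
\end{equation}
For $\bk,\bk'=b\bv\pm a\bu$, its average is $g\delta\,\frac8{15}\overline{a^2}\,\lambda^2\ln(1/|\lambda|)$. Since $\overline{a^2}=\frac13$ for $\rho_0$ and $\frac37$ for $\rho_2$, doubling gives the coefficients $\frac{16}{45}$ and $\frac{16}{35}$. This completes the derivation of Eqs.~(\ref{main}) and (\ref{gam}).

Universality ends at the next order. Short-range scattering volumes $V_\parallel$ and $V_\perp$ add $24\pi\,\bk'\cdot\mathsf V\cdot\bk$ to $\Gamma$. This changes $\sigma_{\rm eff}$ by the fraction $2k_F^2(V_\perp-V_\parallel)/D$, which is of order $\lambda^2$.

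Equation~(\ref{main}) extends in two ways. In a harmonic trap, the usual ergodic approximation averages Eq.~(\ref{kin}) with the local density of states, which is proportional to the local $k_F$. The leading term does not depend on density, so the mean-field distortion of the cloud does not contribute at the orders retained. In terms of the central value $\lambda_0$, the averages of $\lambda$ and $\lambda^2$ are $32\lambda_0/15\pi$ and $\lambda_0^2/2$. Evaporation near the Fermi level then proceeds with
\begin{equation}
\sigma_{\rm eff}^{\rm trap}=\sigma_0\Big[1-0.0674\,\lambda_0+\frac8{45}\lambda_0^2\ln\frac1{|\lambda_0|}+O(\lambda_0^2)\Big].
\end{equation}

Second, microwave dressing replaces $\mathsf Q$ by a general symmetric traceless tensor. The three terms of Eq.~(\ref{main}) are rotational invariants of degree 2, 3, and 4 in $\mathsf Q$, and there is only one such invariant of each degree. The axial case therefore determines the general one:
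\begin{equation}
\sigma_{\rm eff}=\frac{16\pi}5D^2\,{\rm Tr}\,\mathsf Q^2\Big[1+3C\lambda\,\frac{{\rm Tr}\,\mathsf Q^3}{{\rm Tr}\,\mathsf Q^2}+\frac8{15}\lambda^2\,{\rm Tr}\,\mathsf Q^2\ln\frac1{|\lambda|}+O(\lambda^2)\Big].
\end{equation}

The small value of $C$ results from a cancellation. The deformation of the Fermi surface contributes $+0.121$, the particle-particle loop $+0.392$, and the particle-hole loops $-0.613$. At $\lambda=0.15$, these are changes of $+1.8\%$, $+5.9\%$, and $-9.2\%$, and the logarithm adds $1.5\%$. The threshold cross section thus remains a good description of deeply degenerate Er, and a calculation that kept only one of the three effects would overstate the correction or give it the wrong sign.

The cancellation does not occur for $|M|=2$. The Born rates stand in the ratio $3:7:2$, as in the classical gas~\cite{WangBohn}, consistent with the orientation-independent Pauli suppression seen in Ref.~\cite{Aikawa14b}. Equation~(\ref{gam}) predicts a departure from this pattern,
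\begin{equation}
\frac{\gamma_2}{\gamma_0}=\frac23\big[1+0.376\,\lambda+O(\lambda^2)\big].
\end{equation}
The temperature and the logarithm cancel in this ratio. The effect is about $6\%$ at the peak density of Ref.~\cite{Aikawa14}, and it changes sign with $D$.

In conclusion, we have determined the effective cross section and the quadrupole relaxation rates of a degenerate dipolar Fermi gas through the last order that is independent of short-range physics. The advance is theoretical and does not by itself lower the temperatures reached in experiments. The expansions hold for small $k_FD$ and at leading order in $T/T_F$, and a precise comparison at $0.2\,T_F$ would also require thermal corrections that we have not calculated. Since Eqs.~(\ref{loops})--(\ref{Pi}) give the second-order amplitude for every collision on the Fermi surface, they can also serve as input for the viscosity and the heat conductivity.

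\end{document}
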